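\documentclass[1p]{elsarticle}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{problem}{Problem}

\newcommand{\shtm}{\,\widetilde{\triangledown}\,}
\newcommand{\Sub}{{\rm Sub}}

\begin{document}
\begin{frontmatter}
\title{On First-Order Definable Colorings and Bounded Expansion}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short elementary proof that a hereditary topologically closed class of graphs has bounded expansion if and only if $H$-coloring is first-order definable on it for non-bipartite graphs $H$ of arbitrarily large odd-girth. Ne\v set\v ril and Ossona de Mendez proved this for classes that are somewhere dense or have bounded expansion, and reduced the case of addable classes to a structural conjecture. The present proof is unconditional and uses no homomorphism preservation theorem.
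\end{abstract}

\begin{keyword}
graph homomorphism \sep odd-girth \sep first-order logic \sep bounded expansion
\MSC 05C15
\end{keyword}
\end{frontmatter}

\section{Introduction}

Recall that an {\em $H$-coloring} of a graph $G$ is a homomorphism $G\rightarrow H$. We say that $H$-coloring is {\em first-order definable on a class $\mathcal C$} if some first-order sentence $\Phi$ satisfies
$$\forall G\in\mathcal C:\qquad (G\models\Phi)\iff(G\rightarrow H).$$
On the class of all finite structures, this happens exactly when $H$-colorability can be described by finitely many forbidden homomorphisms (Atserias~\cite{Atserias}, Rossman~\cite{Rossman}). Smaller classes can have many more definable colorings, and Ne\v set\v ril and Ossona de Mendez~\cite{NO} studied the following question.

\begin{problem}
On which classes is $H$-coloring first-order definable for non-bipartite graphs $H$ of arbitrarily large odd-girth?
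\end{problem}

They considered three closure properties. A class is
\begin{itemize}
\item {\em hereditary} if it is closed under taking induced subgraphs;
\item {\em topologically closed} if it is closed under subdividing edges;
\item {\em addable} if it is closed under disjoint unions.
\end{itemize}
They conjectured that, among classes with all three properties, the answer is given by the classes with bounded expansion \cite[Conjecture~1]{NO}. We prove this, and we do not need addability.

\begin{theorem}
\label{thm:main}
For a hereditary topologically closed class of graphs $\mathcal C$, the following are equivalent:
\begin{enumerate}
\item for each integer $p\geq 0$, there is a non-bipartite graph $H_p$ of odd-girth greater than $2p+1$ such that $H_p$-coloring is first-order definable on $\mathcal C$;
\item $\mathcal C$ has bounded expansion.
\end{enumerate}
\end{theorem}

The main theorem of \cite{NO} (Theorem~2 there) states this equivalence for classes that are somewhere dense or have bounded expansion. It also states it for addable classes, assuming a conjecture on subdivisions of graphs with large girth and large chromatic number \cite[Conjecture~2]{NO}. Theorem~\ref{thm:main} contains both statements.

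The proof in \cite{NO} has three cases. For somewhere dense classes it transfers Rossman's homomorphism preservation theorem~\cite{Rossman} to subdivided graphs. For nowhere dense classes it uses quasi-wideness~\cite{NOlogic}, Dawar's preservation theorem~\cite{Dawar}, and the conjecture just mentioned. For classes with bounded expansion it uses the existence of all restricted dualities~\cite{NOIII}, which rests on low tree-depth colorings~\cite{NOI}. Two later results bear on the second case. Dawar and Eleftheriadis~\cite{DE} showed that addability is too weak a hypothesis for the theorem of~\cite{Dawar}. Also, Kohlmeyer and Kruer disproved the girth conjecture of Erd\H os and Hajnal (see~\cite{NW}), which was one of two routes to \cite[Conjecture~2]{NO} proposed in that paper.

Our argument makes no distinction between somewhere dense and nowhere dense classes. It runs as follows.

Let $F$ be a minimal graph that is not $H$-colorable. If $F$ has large odd-girth, it has two distant vertices $x$ and $y$. Take two copies of $F$, and delete $x$ and $y$ either from the same copy or from different copies. Only the second graph is $H$-colorable, yet a sentence of small quantifier rank cannot tell the two apart. This observation replaces both preservation theorems.

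To apply it we need graphs of large chromatic number and large {\em odd-girth}; even cycles do no harm. A random choice finds shallow subdivisions of such graphs in any class without bounded expansion. This replaces \cite[Conjecture~2]{NO}, which we do not settle.

For the converse we write $H_p$ down explicitly. This direction combines known arguments, which we credit where they occur and prove in full from the definition of bounded expansion.

Only two classical tools are used without proof: the Ehrenfeucht--Fra\"\i ss\'e game, and Erd\H os's theorem~\cite{Erdos} that for all $g$ and $k$ some graph has girth greater than $g$ and chromatic number greater than $k$.

Section~\ref{sec:density} proves one lemma for classes without bounded expansion and one for classes with it. Section~\ref{sec:local} contains the logical argument, and Section~\ref{sec:dual} constructs $H_p$. Theorem~\ref{thm:main} is deduced in Section~\ref{sec:main}.

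\section{Density of Classes of Graphs}
\label{sec:density}

Graphs are finite and simple unless stated otherwise. We write $|G|$ for the order of $G$, $G+G'$ for a disjoint union, and $[n]$ for $\{1,\dots,n\}$. The {\em odd-girth} of $G$ is the length of a shortest odd cycle, and is infinite if $G$ is bipartite. It is also the length of a shortest odd closed walk. Hence, if $G\rightarrow K$, the odd-girth of $G$ is at least that of $K$.

The {\em $k$-subdivision} $\Sub_k(G)$ is obtained by replacing every edge of $G$ by a path of length $k+1$. A graph $J$ belongs to $G\shtm r$ if $G$ has a subgraph that is a subdivision of $J$ in which each edge has become a path of length at most $2r+1$. Let $\mathcal C\shtm r$ be the union of the classes $G\shtm r$ for $G\in\mathcal C$. The class $\mathcal C$ has {\em bounded expansion} if, for each integer $r\geq 0$, the graphs in $\mathcal C\shtm r$ have bounded average degree. This is the form of the definition used in the proofs of~\cite{NO}; see \cite{Sparsity} for the equivalent form with shallow minors.

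As noted in \cite{NO}, a hereditary topologically closed class is closed under subgraphs: subdivide the unwanted edges, then delete the new and the unwanted vertices.

\subsection{Classes without bounded expansion}

Dvo\v r\'ak~\cite{Dvorak08} showed that large average degree forces the $1$-subdivision of a graph of large chromatic number. We need this graph to map to a prescribed graph $K$. As in Dvo\v r\'ak, Ossona de Mendez and Wu~\cite{DOW}, each vertex on the large side of an unbalanced bipartite subgraph will pick a random pair of neighbors. We allow only pairs that lie over an edge of $K$, in the spirit of the sparse incomparability lemma (see~\cite{NZ}).

\begin{lemma}
\label{lem:template}
Let $K$ be a graph and let $k$ be an integer with $1\leq k<\chi(K)$. Every graph $G$ of sufficiently large average degree has a subgraph $\Sub_1(J)$ with $J\rightarrow K$ and $\chi(J)>k$.
\end{lemma}
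\begin{proof}
Let $K$ have vertex set $[h]$ and $s$ edges. Put $\varepsilon=1/(4hsk)$, and choose $d$ with $h(1-\varepsilon)^d\leq 1/4$. Passing to a subgraph, we may assume that $G$ has minimum degree at least $d$.

Label the vertices of $G$ independently, each receiving any given label $i\in[h]$ with probability $\varepsilon$, and no label with probability $1-h\varepsilon\geq 3/4$. Let $B$ be the set of labeled vertices, and let $A$ be the set of unlabeled vertices that have a neighbor of every label. The expectation of $|A|$ is at least $|G|/2$, and that of $sk|B|$ is $|G|/4$. So we can fix a labeling with $|A|>sk|B|$. For $a\in A$ and $i\in[h]$, fix a neighbor $a_i$ of $a$ with label $i$.

Now let each $a\in A$ choose an edge $ij$ of $K$, uniformly and independently, and create the edge $a_ia_j$. Let $J$ be the resulting simple graph on $B$. The labeling is a homomorphism $J\rightarrow K$. Keeping, for each edge of $J$, one vertex that created it, we find $\Sub_1(J)$ in $G$.

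Fix a map $c:B\rightarrow[k]$. For each $a\in A$, the map $i\mapsto c(a_i)$ is not a proper coloring of $K$, so $a$ creates a monochromatic edge with probability at least $1/s$. The expected number of proper $k$-colorings of $J$ is therefore at most
$$k^{|B|}(1-1/s)^{|A|}\leq \exp\bigl(k|B|-|A|/s\bigr)<1.$$
Hence $\chi(J)>k$ for some outcome.
\end{proof}

We shall take $K$ of large odd-girth, so that $J$ has large odd-girth too. That consequence also follows from Dvo\v r\'ak's result and a recent theorem of Steiner~\cite{Steiner} on subgraphs of large odd-girth and large chromatic number. Steiner's proof requires superexponential lower bounds on multicolor Ramsey numbers.

\subsection{Classes with bounded expansion}

Given a linear order on $V(G)$, let $W_j(v)$ be the set of vertices $u$ such that some walk of length at most $j$ from $v$ to $u$ has $u$ as its smallest vertex. These are the weak reachability sets of Kierstead and Yang~\cite{KY}; note that $v\in W_j(v)$. The next lemma is due to Zhu~\cite{Zhu}. The bound on fans in its proof follows Grohe et al.~\cite{GKRSS}, and the passage from fans to weak reachability goes back to Dvo\v r\'ak~\cite{Dvorak13}.

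\begin{lemma}
\label{lem:order}
Let $\mathcal C$ have bounded expansion and let $r\geq 1$. There is an integer $N$ such that every $G\in\mathcal C$ has a linear order with $|W_r(v)|\leq N$ for all $v$.
\end{lemma}
\begin{proof}
Let the integer $D\geq 1$ bound the average degrees in $\mathcal C\shtm r$, put $a=D(D+1)(rD+1)$, and let $G\in\mathcal C$. For $S\subseteq V(G)$, an {\em $S$-path} is a path with two distinct ends in $S$ and no inner vertex in $S$. An {\em $S$-fan at $v\in S$} is a set of $S$-paths of length at most $r$ that start at $v$ and are otherwise disjoint. We claim that every nonempty $S$ contains a vertex at which all $S$-fans have at most $a$ paths.

Take a maximal family of internally disjoint $S$-paths of length at most $2r$, no two with the same pair of ends. It forms a subdivision of a graph $J$ on $S$, all of whose subgraphs have average degree at most $D$. So the set $T$ of inner vertices of these paths has size at most $rD|S|$. Moreover $J$ is $(D+1)$-colorable, and thus has an independent set $I$ of size at least $|S|/(D+1)$. By maximality, every path of length at most $2r$ between distinct vertices of $I$ has an inner vertex in $S\cup T$.

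If the claim fails, take an $S$-fan with more than $a$ paths at each $v\in I$, and stop each path at its first vertex in $(S\cup T)\setminus\{v\}$. By the preceding paragraph, the shortened paths end outside $I$, and paths from different fans share no inner vertex. So they form a subdivision of a simple graph in $G\shtm r$, with vertex set $S\cup T$ and more than
$$a|I|\geq D(rD+1)|S|\geq D\,|S\cup T|$$
edges. This contradicts the choice of $D$ and proves the claim.

Order $V(G)$ from the largest vertex down, each time applying the claim to the set of vertices not yet placed. Then every $S_v$-fan at $v$ has at most $a$ paths, where $S_v=\{u: u\leq v\}$. Take a maximal such fan, and let $Z$ be the set of its vertices other than $v$, so that $|Z|\leq ar$. Let $1\leq j\leq r$. A path witnessing $u\in W_j(v)\setminus\{v\}$ begins with an $S_v$-path, and so meets $Z$ by maximality. Hence
$$W_j(v)\subseteq\{v\}\cup\bigcup_{z\in Z}W_{j-1}(z).$$
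Since $W_0(v)=\{v\}$, induction gives $|W_j(v)|\leq(ar+1)^j$ for all $v$ and all $j\leq r$.
\end{proof}

\section{Locality and Forbidden Graphs}
\label{sec:local}

Write $G\equiv_q G'$ if $G$ and $G'$ satisfy the same first-order sentences of quantifier rank at most $q$. We use the following textbook facts \cite[Chapter~3]{Libkin}. The relation $\equiv_q$ has finitely many classes. It holds exactly when Duplicator has a winning strategy in the $q$-round Ehrenfeucht--Fra\"\i ss\'e game. In each round of this game, Spoiler picks a vertex in either graph and Duplicator answers in the other; she wins if the chosen pairs define an isomorphism between induced subgraphs. In particular, $G\equiv_q G'$ implies $G+F\equiv_q G'+F$, as Duplicator can copy the moves made in $F$.

The next lemma is an instance of Hanf locality (see \cite[Chapter~4]{Libkin}). We prove it directly.

\begin{lemma}
\label{lem:switch}
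If $x$ and $y$ are at distance greater than $2^q$ in a graph $F$, then
$$F+(F-x-y)\ \equiv_q\ (F-y)+(F-x).$$
\end{lemma}
\begin{proof}
Take two copies of $F$ on the vertex set $V(F)\times\{0,1\}$. The left graph arises by deleting $(x,1)$ and $(y,1)$, and the right graph by deleting $(x,1)$ and $(y,0)$.

Duplicator maintains sets $X,Y\subseteq V(F)$ whose distance in $F$ exceeds $2^j$ when $j$ rounds remain. She starts with $X=\{x\}$ and $Y=\{y\}$. Suppose Spoiler picks $(v,i)$. If $v$ is at distance greater than $2^{j-1}$ from $Y$, she adds $v$ to $X$ and answers $(v,i)$. Otherwise $v$ is at distance greater than $2^{j-1}$ from $X$; she then adds $v$ to $Y$ and answers $(v,1-i)$. The first rule always applies to $v=x$ and the second to $v=y$, so her answer is never a deleted vertex.

At the end, $X$ and $Y$ are disjoint and no edge joins them. Fixing the two copies of $X$ and exchanging the two copies of $Y$ is therefore a partial isomorphism, and Duplicator wins.
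\end{proof}

We apply this to minimal graphs that are not $H$-colorable. The idea of comparing disjoint unions built from a minimal model and its proper substructures comes from Ajtai and Gurevich~\cite{AG}; see also~\cite{Atserias}. Our class need not contain $F+F$, so we use two graphs that look alike in place of two copies of one graph.

\begin{lemma}
\label{lem:local}
Let $\mathcal C$ be hereditary, let $H$ have an edge, and let $H$-coloring be first-order definable on $\mathcal C$. There are positive integers $g$ and $m$ such that, whenever $G_1+\dots+G_m$ belongs to $\mathcal C$ and has odd-girth greater than $g$, some $G_i$ is $H$-colorable.
\end{lemma}
\begin{proof}
Let $q$ be the quantifier rank of a defining sentence, and let $t$ be the number of classes of $\equiv_q$. Put $g=2^{q+1}+1$ and $m=t^2+1$.

Suppose that no $G_i$ is $H$-colorable. Let $F_i$ be a minimal induced subgraph of $G_i$ with $F_i\nrightarrow H$, and pick a vertex $x_i$ of $F_i$. Since $H$ has an edge, $F_i$ is not bipartite. If all its vertices were within distance $2^q$ of $x_i$ in $F_i$, some edge would join two vertices equidistant from $x_i$, giving an odd closed walk of length at most $g$. So some vertex $y_i$ is at distance greater than $2^q$ from $x_i$ in $F_i$.

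By the choice of $m$, there are $i\neq j$ with $F_i\equiv_q F_j$ and $F_i-y_i\equiv_q F_j-y_j$. By Lemma~\ref{lem:switch},
\begin{align*}
F_j+(F_i-x_i-y_i)\ &\equiv_q\ F_i+(F_i-x_i-y_i)\\
&\equiv_q\ (F_i-y_i)+(F_i-x_i)\\
&\equiv_q\ (F_j-y_j)+(F_i-x_i).
\end{align*}
The first and last graphs are induced subgraphs of $G_j+G_i$, so both belong to $\mathcal C$. The first is not $H$-colorable, while the last is, by minimality. The defining sentence thus distinguishes them, a contradiction.
\end{proof}

\section{Restricted Duals of Odd Cycles}
\label{sec:dual}

Of the restricted dualities established in \cite{NOIII}, we need only those for odd cycles, and these have a direct construction. The coloring $f$ below is a less economical version of one due to van den Heuvel, Kierstead and Quiroz~\cite{HKQ}; see also \cite[Section~11.9]{Sparsity}. The graph $H$ is a version of the universal graph for wide colorings of Gy\'arf\'as, Jensen and Stiebitz~\cite{GJS} and of Simonyi and Tardos~\cite{ST}.

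\begin{lemma}
\label{lem:dual}
Let $\mathcal C$ have bounded expansion, let $p\geq 0$, and put $g=2p+1$. There is a graph $H$ of odd-girth greater than $g$ such that $G\rightarrow H$ for every $G\in\mathcal C$ of odd-girth greater than $g$.
\end{lemma}
\begin{proof}
Take $N$ from Lemma~\ref{lem:order} with $r=2g$, and let $\Lambda$ be the set of subsets of $[N]\times\{0,\dots,g\}$. Let $P$ be the path $0,1,\dots,p+1$ with a loop at $p+1$. The vertices of $H$ are the maps $x:\Lambda\rightarrow V(P)$ that take the value $0$ somewhere. Two such maps $x,y$ are adjacent if $x(\lambda)$ and $y(\lambda)$ are adjacent in $P$ for every $\lambda$. A closed walk in $H$ projects, in some coordinate, to a closed walk in $P$ through $0$. If its length is odd, this projection uses the loop, so the length is at least $2p+3$. Thus $H$ is loopless and has odd-girth greater than $g$.

Let $G\in\mathcal C$ have odd-girth greater than $g$, and order it as in Lemma~\ref{lem:order}. Coloring greedily in increasing order, we obtain $c:V(G)\rightarrow[N]$ with $c(u)\neq c(v)$ whenever $u\in W_{2g}(v)\setminus\{v\}$. If $u<u'$ both lie in $W_g(v)$, then concatenating the two walks shows that $u\in W_{2g}(u')$. Hence $c$ is injective on each $W_g(v)$. Define $f:V(G)\rightarrow\Lambda$ by
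$$f(v)=\{(c(u),\ell):\ u\in W_g(v),\ \ell\leq g,\ \text{a walk of length $\ell$ joins $v$ to $u$}\}.$$

We claim that $f(v)\neq f(w)$ whenever a walk of odd length at most $g$ joins $v$ to $w$. Split the walk at its smallest vertex $u$ into a walk of length $\ell$ from $v$ and a walk of length $\ell'$ from $w$. Then $u\in W_g(v)\cap W_g(w)$ and $(c(u),\ell')\in f(w)$. If this pair were also in $f(v)$, the injectivity of $c$ on $W_g(v)$ would give a walk of length $\ell'$ from $v$ to $u$. We would get a closed walk of odd length $\ell+\ell'\leq g$, which is impossible. This proves the claim.

Finally, for $v\in V(G)$ and $\lambda\in\Lambda$ put
$$x_v(\lambda)=\min\bigl\{p+1,\ {\rm dist}_G(v,f^{-1}(\lambda))\bigr\},$$
the distance to the empty set being infinite. As $x_v(f(v))=0$, the map $x_v$ is a vertex of $H$. If $vw$ is an edge of $G$, then $x_v(\lambda)$ and $x_w(\lambda)$ differ by at most one. They cannot share a value $j\leq p$, since this would give a walk of length $2j+1\leq g$ with both ends in $f^{-1}(\lambda)$. So they are adjacent in $P$, and $v\mapsto x_v$ is a homomorphism $G\rightarrow H$.
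\end{proof}

\section{On Definable Colorings of Large Odd-Girth}
\label{sec:main}

We can now prove the characterization announced in the introduction.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
(2)$\ \Rightarrow\ $(1). Take $H$ from Lemma~\ref{lem:dual} and put $H_p=H+C_{2p+3}$. This graph is non-bipartite and has odd-girth greater than $2p+1$. A graph $G\in\mathcal C$ is $H_p$-colorable if and only if it has no odd cycle of length at most $2p+1$, and this is a first-order property.

(1)$\ \Rightarrow\ $(2). Suppose that (1) holds and that the graphs in $\mathcal C\shtm r$ have unbounded average degree for some $r$. Put $p=2r+1$ and $H=H_p$. Take $g$ and $m$ from Lemma~\ref{lem:local}, and let $k=m(|H|+1)$.

By Erd\H os's theorem there is a graph $K$ of odd-girth greater than $g$ with $\chi(K)>k$. By Lemma~\ref{lem:template}, some graph in $\mathcal C\shtm r$ has a subgraph $\Sub_1(J)$ with $J\rightarrow K$ and $\chi(J)>k$. In particular, $J$ has odd-girth greater than $g$. Some graph in $\mathcal C$ then contains a subdivision of $J$ whose paths have length at most $2(2r+1)=2p$. Since $\mathcal C$ is closed under subgraphs and subdivisions, $\Sub_{2p}(J)\in\mathcal C$.

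Split the color classes of an optimal coloring of $J$ into $m$ groups, each with more than $|H|$ classes. By optimality, these groups induce disjoint subgraphs $J_1,\dots,J_m$ with $\chi(J_i)>|H|$. The graph
$$\Sub_{2p}(J_1)+\dots+\Sub_{2p}(J_m)$$
is a subgraph of $\Sub_{2p}(J)$, so it belongs to $\mathcal C$. Its odd-girth is greater than $g$, because the subdivision multiplies cycle lengths by the odd number $2p+1$. Lemma~\ref{lem:local} now gives a homomorphism $\Sub_{2p}(J_i)\rightarrow H$ for some $i$. As $H$ has no closed walk of length $2p+1$, adjacent vertices of $J_i$ receive distinct images. Hence $\chi(J_i)\leq|H|$, a contradiction.
\end{proof}

For a somewhere dense class even Lemma~\ref{lem:template} can be omitted: one chooses $r$ such that $\mathcal C\shtm r$ contains every graph, and takes $J=K$.

\end{document}
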